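\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Theoretical test of the Gallavotti-Cohen relation for the force on an obstacle in Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We test the Gallavotti-Cohen relation for the force on a plate directly on the three-dimensional Navier-Stokes equations, with steady and random stirring, at arbitrary Reynolds number. Two situations are considered: a closed vessel and a periodic wind tunnel. In the vessel we prove that the logarithm of the ratio of the probabilities of forces beyond $+Y$ and $-Y$, averaged over a time $\tau$, is at most of order $\tau Y^{\gamma}$ with $\gamma<1$. The relation therefore fails for every nonzero slope. This holds for a stress-free plate, for a control volume, and for a no-slip plate when the noise has a weak component attached to the walls. The relation is replaced by an inequality between the square roots of the two rates. In the tunnel the relation is exact at long times, because of momentum conservation, and the inequality can be saturated.
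\end{abstract}

\maketitle

\section{Introduction}

The time average of a current in a driven system occasionally takes the sign opposite to its mean, and few general laws say how often. The best known is the fluctuation relation of Gallavotti and Cohen \cite{GC}. If $\pi_\tau$ is the probability density of the average over a time $\tau$, it reads
\begin{equation}
\ln\frac{\pi_\tau(Y)}{\pi_\tau(-Y)}=\alpha(\tau)\,Y,\qquad \alpha(\tau)\simeq\sigma\tau .
\label{FR}
\end{equation}
Under the Sinai, or large deviation, scaling $\pi_\tau\asymp e^{-\tau\zeta}$, it becomes
\begin{equation}
\zeta(-Y)-\zeta(Y)=\sigma Y .
\label{FRz}
\end{equation}
This is a theorem for the phase space contraction of reversible Anosov systems. Gallavotti proposed an extension to local observables \cite{Glocal}.

Ciliberto {\it et al.} \cite{Cil} measured the force on a small plate in a von K\'arm\'an flow and in a jet. They verified eq.~\ref{FR} for forces up to half the mean force in magnitude, with $\alpha$ affine in $\tau$. They also pointed out that a proof of its universality would give access to the probability of extreme negative forces. Whether the agreement reflects a law or a coincidence was still described as unclear in 2025 \cite{Costa}.

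The later evidence is mixed. Any smooth $\zeta$ gives a linear law near $Y=0$, as had already been noted in ref.~\cite{Aum}. For the injected power, deviations are known in Langevin models \cite{Farago} and in simulations \cite{Bandi}, while a transient relation is well verified numerically at large scales \cite{Alex}. For the drag on an obstacle, simulations show an exponential tail, caused by vortices held against the body \cite{Lestang}.

The rigorous long-time results known to us concern two-dimensional flows or model equations, and other observables: empirical measures \cite{Ners,Zhao} and entropy production \cite{JNPS1,JNPS2}. In three dimensions, Gess, Heydecker and Wu \cite{GHW} treat weak-noise large deviations of Leray solutions on a fixed time interval. None of these works decides eq.~\ref{FR} for a force.

In this article we decide it for a class of randomly stirred three-dimensional flows, with no closure and no smallness assumption. Two facts are combined. First, the mirror symmetry of the vessel bounds the difference between the square roots of the rates at $Y$ and $-Y$. Eq.~\ref{FRz} then requires the rates to grow at least like $Y^2$. Second, a vortex standing on the plate produces a large force at a cost much smaller than $Y^2$.

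\section{Flow configuration}

The vessel is the box $(-L,L)^2\times(-z_2,z_2)$. It contains the plate $[-\ell,\ell]^2\times[-z_1,z_1]$, with $\ell<L$ and $0<z_1<z_2$. The fluid has unit density and fills the remaining region $\Omega$. It starts from rest and obeys
\begin{equation}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\dot X,\qquad \nabla\cdot u=0,\qquad X(t)=ft+W(t).
\end{equation}
Here $f$ is the steady stirring force. The noise $W$ is a Wiener process in $L^2(\Omega)^3$, whose covariance $Q$ has finite trace. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the $L^2$ product and norm. The Cameron-Martin norm is $\|g\|_Q=|Q^{-1/2}g|$, and we assume $\|f\|_Q<\infty$.

Let $\mathcal V$ be the space of divergence-free $H^1$ fields with $u=0$ on $\partial\Omega$ (no-slip) or $u\cdot n=0$ on $\partial\Omega$ (stress-free). With $\mathsf S(u)$ the strain tensor, set
\[
a(u,v)=2\int_\Omega \mathsf S(u):\mathsf S(v),\qquad b(u,v;\psi)=\int_\Omega (u\cdot\nabla\psi)\cdot v .
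\]
The form $a$ defines the Stokes operator $A$ on the $L^2$ closure of $\mathcal V$. By Korn's inequality $A$ has discrete spectrum. Its lowest eigenvalue $\lambda_1$ is positive, since $\mathcal V$ contains no nonzero rigid motion.

The mirror $R:z\mapsto-z$ acts on fields by $(Ru)(x)=Ru(Rx)$. We assume that $Q$ commutes with $R$. The force $f$ breaks the symmetry and so can create a mean force on the plate. We also assume that, for some $\varepsilon>0$ and $3/2<s<3$,
\begin{equation}
\|g\|_Q^2\le\varepsilon^{-1}\,|(1+A)^{s/2}g|^2\qquad\text{for all } g\in D(A^{s/2}).
\label{N}
\end{equation}
This holds for any noise to which one adds an independent, arbitrarily weak background of covariance $\varepsilon(1+A)^{-s}$. That background has finite trace because $s>3/2$.

A {\it Leray solution} on $[0,T]$ is an adapted process $u$, on a filtered probability space carrying $W$, which is weakly continuous in $L^2$ and lies in $L^2(0,T;\mathcal V)$. Almost surely, for all $t\le T$ and $\psi\in\mathcal V$, it satisfies
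\begin{align}
\langle u(t),\psi\rangle&=\int_0^t\big[b(u,u;\psi)-\nu a(u,\psi)\big]dt'+\langle X(t),\psi\rangle,\label{weak}\\
\tfrac12|u(t)|^2+\nu\int_0^ta(u,u)\,dt'&\le\int_0^t\langle u,dX\rangle+\tfrac t2\tr Q .\label{energy}
\end{align}
Such solutions are given by the Galerkin method \cite{FG}. Eq.~\ref{energy} passes to the limit by lower semicontinuity; it is the trajectorial inequality also used in ref.~\cite{GHW}. We assume neither uniqueness nor regularity.

By the Cameron-Martin theorem, the law $\mathbb P_f$ of $(u,X)$ can be written as
\begin{equation}
d\mathbb P_f=\exp\!\big(\langle f,X(T)\rangle_Q-\tfrac T2\|f\|_Q^2\big)\,d\mathbb P_0 ,
\label{CM}
\end{equation}
where $\mathbb P_0$ is the law of a Leray solution without steady stirring. Conversely, eq.~\ref{CM} turns any such $\mathbb P_0$ into a Leray solution for any $f$.

We call the solution {\it unbiased} if $\mathbb P_0$ is invariant under $R$. This means that the fluid responds to the mirrored forcing by the mirrored flow, and it is automatic if solutions are unique in law. Unbiased solutions always exist: take any solution with $f=0$, reflect it or not according to a fair coin tossed at time zero, and apply eq.~\ref{CM}.

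The measured quantity is the normal force, averaged over $[t_0,T]$ with $T=t_0+\tau$. The discarded transient may have any length $t_0\le M\tau$, where $M$ is an arbitrary fixed number. Let $\chi$ be a smooth function, even in $z$, equal to $1$ near the plate and to $0$ near the vessel walls. Then $\phi=\nabla\times(\chi\,x\,e_y)$ is divergence free and equals $e_z$ near the plate. Multiplying the momentum equation by $\phi$ expresses the integral of the stress over the plate as
\begin{equation}
\tau F_\tau=-\langle u(T)-u(t_0),\phi\rangle+\int_{t_0}^T\!\big[b(u,u;\phi)+\nu\langle u,\Delta\phi\rangle\big]dt+\langle X(T)-X(t_0),\phi\rangle .
\label{force}
\end{equation}
This formula defines $F_\tau$ for Leray solutions. By eq.~\ref{weak} it does not depend on $\chi$. We do not normalize the force by its mean.

We treat three cases.
\begin{itemize}
\item[(A)] The plate and the walls are stress-free.
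\item[(B)] The plate and the walls are no-slip, and the noise satisfies eq.~\ref{W} below.
\item[(C)] The walls are no-slip or stress-free, and the plate is replaced by a control volume. Its smoothed indicator $\chi\in C_c^\infty(\Omega)$ is nonzero and even in $z$. The pressure force $\int p\,\partial_z\chi$ is again given by eq.~\ref{force}, now with $\phi=-\chi e_z$.
\end{itemize}
In all cases $R\phi=-\phi$, so the mirror changes the sign of $F_\tau$.

To describe case (B), consider the column $D\times(z_1,z_2)$ above the plate, where $D$ is the disk of radius $\ell$ about the $z$ axis. Let $d=\min(z-z_1,z_2-z)$. We require an exponent $0<\kappa<1/2$ such that
\begin{equation}
\|\psi(x,y)\,\eta(d/\delta)\|_Q=O(\delta^\kappa)\qquad(\delta\to0)
\label{W}
\end{equation}
for each $\psi\in C_c^\infty(D;\mathbb R^2)$ and each smooth $\eta$ vanishing on $[1,\infty)$. The field is extended by zero outside the column.

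Here is an example. Add to the noise a horizontal component of covariance $\varepsilon\, Q_\parallel\otimes Q_\perp$, together with an independent mirror copy. Take $Q_\parallel=(-\Delta_D)^{-2}$, with Dirichlet conditions. Take for $Q_\perp$ the covariance of $d^{-\kappa-1/2}B(d)\,1_{d<d_0}$, where $B$ is a Brownian motion and $d_0$ is small. The variance $d^{-2\kappa}$ is integrable, so the trace is finite. For $\delta<d_0$ the squared $Q_\perp$ norm of $\eta(d/\delta)$ is
\[
\int_0^\infty\big|\big(\xi^{\kappa+1/2}\eta(\xi/\delta)\big)'\big|^2d\xi=C\delta^{2\kappa}.
\]
Adding an independent noise can only decrease $\|\cdot\|_Q$, so eq.~\ref{W} follows. Thus any noise can be brought into case (B) by a perturbation of arbitrarily small trace.

\section{Analysis of the fluctuations}

For a Borel set $J\subset\mathbb R$ and for $Y>0$, define
\[
I_\tau(J)=-\frac1\tau\ln\mathbb P_f(F_\tau\in J),\qquad
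G_\tau(Y)=\ln\frac{\mathbb P_f(F_\tau\ge Y)}{\mathbb P_f(F_\tau\le-Y)} .
\]
Write $I_\tau^+(Y)$ and $I_\tau^-(Y)$ for the rates of $[Y,\infty)$ and $(-\infty,-Y]$. If eq.~\ref{FR} holds for all $Y$, integration over the tails gives $|G_\tau(Y)|\ge|\alpha(\tau)|\,Y$.

\medskip
{\bf Theorem 1.} {\it Consider case (A), (B) or (C), with any $\nu>0$ and any $f$ of finite norm $\|f\|_Q$. There are an exponent $p<2$ and positive constants $c,C,Y_0$ such that the following holds for all $\tau\ge1$, $t_0\le M\tau$ and $Y\ge Y_0$. Every Leray solution satisfies
\begin{equation}
cY\le I_\tau^\pm(Y)\le CY^p ,
\label{tails}
\end{equation}
and every unbiased Leray solution satisfies
\begin{equation}
|G_\tau(Y)|\le C\tau\,Y^{p/2}.
\label{main}
\end{equation}
In cases (A) and (C), $p=(1+s)/2$. In case (B), $p=2-\kappa\beta$, where}
\[
\beta=\min\Big\{\frac{2}{3+2s+2\kappa},\ \frac{3-s}{1+s+2\kappa}\Big\}.
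\]

Constants may depend on the geometry and on $\nu,f,Q,M$. They never depend on $\tau$, $t_0$, $Y$, the solution, or the parameters $U$ and $\delta$ used below. We first compare the two tails, then construct the vortex, and then estimate its probability.

\subsection{The mirror inequality}

{\bf Lemma 2.} {\it Let $m=\|f-Rf\|_Q$. For an unbiased solution, any $\tau>0$ and any $J$, the rates of $J$ and $-J$ are both infinite or satisfy}
\begin{equation}
\Big|\sqrt{I_\tau(-J)}-\sqrt{I_\tau(J)}\Big|\le m\sqrt{\frac{T}{2\tau}} .
\label{mirror}
\end{equation}

{\it Proof.} By eq.~\ref{CM} and the invariance of $\mathbb P_0$, the mirror maps $\mathbb P_f$ to $\mathbb P_{Rf}$. Hence $\mathbb P_f(F_\tau\in-J)=\mathbb P_{Rf}(F_\tau\in J)$. Under $\mathbb P_{Rf}$, the logarithm of $d\mathbb P_f/d\mathbb P_{Rf}$ is Gaussian with mean $-m^2T/2$ and variance $m^2T$. H\"older's inequality with exponent $1+\xi$ gives, for any event $E$ and any $\xi>0$,
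\[
\mathbb P_f(E)\le\mathbb P_{Rf}(E)^{\xi/(1+\xi)}\,e^{\xi m^2T/2}.
\]
Therefore
\[
I_\tau(-J)\le(1+\xi^{-1})\,I_\tau(J)+(1+\xi)\,\frac{m^2T}{2\tau}.
\]
The infimum over $\xi$ is $\big(\sqrt{I_\tau(J)}+m\sqrt{T/2\tau}\big)^2$. Exchanging $J$ and $-J$ completes the proof. $\square$

\medskip
The H\"older step is the standard R\'enyi bound on rare events \cite{ACD}. Spatial symmetries have also been used before to obtain fluctuation relations, for specially constructed observables \cite{MPG}. What matters here is that eq.~\ref{mirror} applies to the force itself and does not contain the viscosity.

\subsection{A vortex that pulls on the plate}

{\bf Lemma 3.} {\it In each case there are a smooth field $w\in\mathcal V$ and a smooth function $P$ such that
\[
A^jw=(-\Delta)^jw\ \ (j\ge1),\qquad\langle\Delta w,\phi\rangle=\langle w,\Delta\phi\rangle,\qquad c_0:=\langle\nabla P,\phi\rangle>0 .
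\]
The imbalance $g=w\cdot\nabla w+\nabla P$ vanishes in cases (A) and (C). In case (B), $w$ depends on a small parameter $\delta$, $P$ does not, and}
\begin{equation}
|w|\le C,\quad\|\nabla w\|_\infty\le C\delta^{-1},\quad\|w\|_Q+\|\Delta w\|_Q\le C\delta^{-s-3/2},\quad\|g\|_Q\le C\delta^\kappa .
\label{wB}
\end{equation}

{\it Proof.} (A) Let $\rho$ be the distance to the $z$ axis, and choose a nonzero $V\in C_c^\infty(0,\ell)$. In the column set
\[
w=V(\rho)\,e_{\rm az},\qquad P=-\int_\rho^\infty\frac{V(\rho')^2}{\rho'}\,d\rho' ,
\]
where $e_{\rm az}$ is the azimuthal unit vector. Extend both by zero. Then $g=0$.

The field $w$ is horizontal and independent of $z$. Hence $w\cdot n$, $\partial_nw$ and $\mathsf S(w)n$ vanish on the two ends of the column, and $w$ vanishes near the rest of the boundary. The field $\Delta w$ has the same form as $w$. Since $\nabla\phi=0$ near $\partial\Omega$, both identities follow by integration by parts. Finally $c_0=\int_{\partial\Omega}P\,\phi\cdot n=-\int_DP>0$. This is the suction exerted by the core of the vortex.

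(B) Keep $P$, and multiply the previous field by $h(d/\delta)$, where $h$ is smooth, $h=0$ on $[0,\frac12]$ and $h=1$ on $[1,\infty)$. The new $w$ is divergence free and compactly supported, so both identities hold. Its imbalance is
\[
g=\big[1-h(d/\delta)^2\big]\nabla P ,
\]
and eq.~\ref{W} bounds it. The first two bounds of eq.~\ref{wB} are immediate. For $j=1,2,3$ we have $|A^jw|\le C\delta^{1/2-2j}$. Interpolation at the exponent $1+s/2$, together with eq.~\ref{N}, gives the third.

(C) Gavrilov \cite{Gav} proved that the steady Euler equations in $\mathbb R^3$ have a nonzero smooth solution $w_0$ with compact support. Normalize its pressure $P_0$ to vanish at infinity. Integrating the equation against the position vector gives $\int P_0=-\frac13\int|w_0|^2<0$. Center this flow at a point $x_0$ where $\partial_z\chi<0$, and shrink it by a small fixed factor $\lambda$. The result is a steady Euler flow with compact support in $\Omega$, and
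\[
c_0=\int P\,\partial_z\chi=\lambda^3\Big[\partial_z\chi(x_0)\int P_0+O(\lambda)\Big]>0 .\qquad\square
\]

\subsection{Probability of a large force}

We now prove the upper bound in eq.~\ref{tails}. A vortex of large amplitude may be violently unstable, so the estimate must include the cost of holding it in place. We use a feedback on finitely many modes, paid for by Girsanov's theorem, as in asymptotic coupling arguments \cite{GMR}. We combine it with the relative energy inequality and the entropy method, as is done for weak noise in ref.~\cite{GHW}.

For $U\ge1$ and $\theta(t)=\min(t,1)$, let $\bar u=\theta Uw$. This is an exact solution, with pressure $\theta^2U^2P$, for the body force
\begin{equation}
r=\theta'Uw-\nu\theta U\Delta w+\theta^2U^2g .
\label{r}
\end{equation}
Let $u$ be any Leray solution and put $v=u-\bar u$. Expand $|v|^2$, using eq.~\ref{energy} for $|u|^2$ and eq.~\ref{weak} with $\psi=w$ for the cross term. We have
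\[
b(u,u;\bar u)=b(v,v;\bar u)+\langle\bar u\cdot\nabla\bar u,v\rangle,\qquad a(\bar u,v)=-\langle\Delta\bar u,v\rangle,\qquad\langle\nabla P,v\rangle=0 .
\]
These identities give
\begin{equation}
\tfrac12|v(t)|^2+\int_0^t\big[\nu a(v,v)+b(v,v;\bar u)\big]dt'\le\int_0^t\langle v,dX-r\,dt'\rangle+\tfrac t2\tr Q .
\label{rel}
\end{equation}

Set $\mu=U(1+2\|\nabla w\|_\infty)$, and let $\Pi$ project on the eigenvalues of $A$ not exceeding $\mu/\nu$. Then
\begin{equation}
\nu a(v,v)+\mu|\Pi v|^2\ge\mu|v|^2,\qquad|b(v,v;\bar u)|\le\tfrac\mu2|v|^2 .
\label{coer}
\end{equation}
Define the control $k$, a cost $\mathcal E$ and a stopping time $T_*$ by
\begin{gather*}
k=r-f-\mu\Pi v,\qquad\mathcal E=2\sup_t\|r-f\|_Q^2+2\varepsilon^{-1}\mu\,(1+\mu/\nu)^s\tr Q,\\
T_*=T\wedge\inf\Big\{t:\int_0^t\|k\|_Q^2\,dt'\ge4T\mathcal E\Big\}.
\end{gather*}
The stopping ensures Novikov's condition. Girsanov's theorem \cite{DZ} then gives an equivalent measure $\tilde{\mathbb P}$ under which $\tilde W(t)=W(t)-\int_0^{t\wedge T_*}k\,dt'$ is a Wiener process of covariance $Q$.

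Up to time $T_*$ we have $dX=(r-\mu\Pi v)\,dt+d\tilde W$. Eq.~\ref{rel} holds almost surely under both measures, so eq.~\ref{coer} yields
\[
|v(t)|^2+\mu\int_0^t|v|^2dt'\le t\tr Q+2\int_0^t\langle v,d\tilde W\rangle,\qquad t\le T_* .
\]
The last integral, stopped at $T_*$, is a local martingale bounded below. It is therefore a supermartingale, and for every $t\le T$
\begin{equation}
\tilde{\mathbb E}\Big[|v(t\wedge T_*)|^2+\mu\int_0^{t\wedge T_*}|v|^2dt'\Big]\le T\tr Q .
\label{small}
\end{equation}
By eq.~\ref{N}, $\|\mu\Pi v\|_Q^2\le\varepsilon^{-1}\mu^2(1+\mu/\nu)^s|v|^2$. Eq.~\ref{small} then gives $\tilde{\mathbb E}\int_0^{T_*}\|k\|_Q^2\,dt\le T\mathcal E$. Consequently
\begin{equation}
\tilde{\mathbb P}(T_*<T)\le\tfrac14,\qquad
\tilde{\mathbb E}\ln\frac{d\tilde{\mathbb P}}{d\mathbb P_f}=\tfrac12\,\tilde{\mathbb E}\int_0^{T_*}\|k\|_Q^2\,dt\le\tfrac12T\mathcal E .
\label{entropy}
\end{equation}

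Next we evaluate the force on the event $T_*=T$. Insert $u=\bar u+v$ in eq.~\ref{force}. The terms linear in $\bar u$ cancel against the first two terms of eq.~\ref{r}, by Lemma 3. Also $b(w,w;\phi)+\langle g,\phi\rangle=c_0$. Thus
\[
\tau F_\tau=c_0U^2\int_{t_0}^T\theta^2dt+Z\ \ge\ \tfrac13c_0U^2\tau-|Z| ,
\]
where
\begin{align*}
Z={}&-\langle v(T)-v(t_0),\phi\rangle+\langle\tilde W(T)-\tilde W(t_0),\phi\rangle\\
&+\int_{t_0}^T\big[b(\bar u,v;\phi)+b(v,\bar u;\phi)+b(v,v;\phi)+\nu\langle v,\Delta\phi\rangle-\mu\langle\Pi v,\phi\rangle\big]dt .
\end{align*}
Since $1\le U\le\mu$, the integrand is at most $C(\mu|v|+|v|^2)$ in absolute value. Eq.~\ref{small}, the Cauchy-Schwarz inequality and $T\ge1$ give
\[
\tilde{\mathbb E}\big[|Z|\,1_{T_*=T}\big]\le C_1T\sqrt\mu .
\]
Hence the event $E=\{T_*=T,\ |Z|\le4C_1T\sqrt\mu\}$ has $\tilde{\mathbb P}(E)\ge1/2$.

It remains to choose the parameters. In cases (A) and (C) we have $\mu\le CU$ and $\mathcal E\le CU^{1+s}=CU^{2p}$. In case (B) take $\delta=U^{-\beta}$, with $U$ large. Then $\mu\le CU^{1+\beta}$, and eq.~\ref{wB} gives
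\[
\mathcal E\le C\big[U^{4-2\kappa\beta}+U^{2+(3+2s)\beta}+U^{(1+s)(1+\beta)}\big]\le CU^{2p},
\]
by the definition of $\beta$. In all cases $\sqrt\mu\le CU$ and $T\le(1+M)\tau$. For $U$ above a threshold independent of $\tau$, the event $E$ therefore implies $F_\tau\ge c_0U^2/4$.

The entropy inequality states that $\tilde{\mathbb P}(E)\ln[1/\mathbb P_f(E)]$ is at most the relative entropy plus $\ln2$. With eq.~\ref{entropy} it gives
\[
-\ln\mathbb P_f\big(F_\tau\ge c_0U^2/4\big)\le T\mathcal E+2\ln2\le C\tau U^{2p}.
\]
Taking $U=2\sqrt{Y/c_0}$ proves $I_\tau^+(Y)\le CY^p$. The pair $(Ru,RX)$ is a Leray solution with stirring $Rf$ and force $-F_\tau$, so the same bound holds for $I_\tau^-$.

\subsection{End of the proof and consequences}

For the lower bound in eq.~\ref{tails}, let $N(t)=\int_0^t\langle u,dW\rangle$. Its quadratic variation satisfies $[N]_t\le\|Q\|\int_0^t|u|^2dt'$. Put $\xi=\nu\lambda_1/(2\|Q\|)$. Eq.~\ref{energy} and Young's inequality give
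\[
\tfrac12|u(t)|^2+\tfrac12\nu\lambda_1\int_0^t|u|^2dt'\le Ct+N(t)-\tfrac\xi2[N]_t .
\]
Since $\exp(\xi N-\xi^2[N]/2)$ is a supermartingale, there is $c_1>0$ with
\begin{equation}
\mathbb E\exp\Big[c_1\Big(|u(t)|^2+\int_0^t|u|^2dt'\Big)\Big]\le e^{Ct}.
\label{expmom}
\end{equation}
Eq.~\ref{force} implies
\[
\tau|F_\tau|\le C\Big(T+|u(t_0)|^2+|u(T)|^2+\int_0^T|u|^2dt\Big)+\big|\langle W(T)-W(t_0),\phi\rangle\big| .
\]
The last term is the modulus of a Gaussian variable of variance $O(\tau)$. Applying Chebyshev's inequality with eq.~\ref{expmom} to the other terms gives $\mathbb P_f(|F_\tau|\ge Y)\le e^{-c\tau Y}$ for $Y\ge Y_0$. This completes eq.~\ref{tails}.

Finally,
\[
|G_\tau|=\tau\,\Big|\sqrt{I_\tau^-}-\sqrt{I_\tau^+}\Big|\,\Big(\sqrt{I_\tau^-}+\sqrt{I_\tau^+}\Big).
\]
Lemma 2 bounds the difference by $m\sqrt{(1+M)/2}$, and eq.~\ref{tails} bounds the sum by $CY^{p/2}$. This is eq.~\ref{main}, and Theorem 1 is proved. $\square$

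\medskip
{\bf Corollary 4.} {\it For unbiased solutions in cases (A), (B) and (C):

(i) There is no $\tau\ge1$ and no $\alpha(\tau)\ne0$ for which eq.~\ref{FR} holds for all $Y$.

(ii) If $F_\tau$ obeys a large deviation principle with rate function $\zeta$, then eq.~\ref{FRz} fails for every $\sigma\ne0$, at arbitrarily large values of $Y$ where $\zeta(Y)$ and $\zeta(-Y)$ are finite.}

\medskip
{\it Proof.} Part (i) follows from eq.~\ref{main}, because $p/2<1$. For part (ii), apply Lemma 2 to intervals shrinking to a point $Y$. This gives $|\sqrt{\zeta(-Y)}-\sqrt{\zeta(Y)}|\le m\sqrt{(1+M)/2}$ whenever $\zeta(Y)$ is finite. The large deviation upper bound and eq.~\ref{tails} give $\inf_{y\ge Y}\zeta(y)\le CY^p$. There are thus points $y_n\to\infty$ with $\zeta(y_n)\le Cy_n^p$. At these points $|\zeta(-y_n)-\zeta(y_n)|\le Cy_n^{p/2}=o(y_n)$. $\square$

\medskip
A zero slope would make the distribution even. So whenever the mean force is nonzero, as in the experiments, eq.~\ref{FR} holds with no slope at all. In particular, replacing $\sigma\tau$ by an affine function of $\tau$ does not restore it.

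An obstruction remains without the mirror symmetry. Let the plate be at any height, and drop the assumption that $Q$ commutes with $R$. In case (B), assume eq.~\ref{W} on both sides of the plate. Vortices above and below it give eq.~\ref{tails} for both signs.

The H\"older step of Lemma 2 compares any two stirring forces $f$ and $f'$ applied to the same $\mathbb P_0$ through eq.~\ref{CM}. It follows as above that their functions $G_\tau$ differ by $O(\tau Y^{p/2})$. Now the slope in eq.~\ref{FR} has the sign of the mean force. The relation therefore cannot hold for two stirrings that produce mean forces of opposite signs.

\section{A periodic wind tunnel}

The argument above uses the lid of the vessel, which takes up the reaction to the force on the plate. To see what happens without it, replace the vessel by a periodic cell containing a no-slip plate. We no longer assume eqs.~\ref{N} and \ref{W}. Set $F_0=\langle f,e_z\rangle$ and suppose that $\Gamma=\langle Qe_z,e_z\rangle>0$.

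\medskip
{\bf Proposition 5.} {\it For every $\nu>0$ and all Leray solutions, $F_\tau$ obeys a large deviation principle with $\zeta(Y)=(Y-F_0)^2/(2\Gamma)$. Hence eq.~\ref{FRz} holds for all $Y$, with $\sigma=2F_0/\Gamma$.}

\medskip
{\it Proof.} The constant field $\phi=e_z$ is now admissible, and eq.~\ref{force} reduces to the momentum balance
\[
F_\tau=\tau^{-1}\langle X(T)-X(t_0),e_z\rangle-\tau^{-1}\langle u(T)-u(t_0),e_z\rangle .
\]
The first term is Gaussian, with mean $F_0$ and variance $\Gamma/\tau$. The no-slip condition gives $\lambda_1>0$, so eq.~\ref{expmom} still holds. For any $\eta>0$ and $t\le T$ it implies
\[
\mathbb P_f\big(|u(t)|>\eta\tau\big)\le e^{CT-c_1\eta^2\tau^2}.
\]
The second term is thus superexponentially small and does not change the rate function \cite{DemZ}. $\square$

\medskip
This elementary case shows that an exact fluctuation relation for a force need not carry information about phase space contraction. The slope is fixed by the forcing, and depends neither on the viscosity nor on the chaotic properties of the flow.

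It also shows that the constant in Lemma 2, whose proof applies here unchanged, is optimal. Take $t_0=0$ and $f=F_0Qe_z/\Gamma$ with $F_0>0$. Then $m=2F_0/\sqrt\Gamma$, and $\sqrt{\zeta(-Y)}-\sqrt{\zeta(Y)}=m/\sqrt2$ for all $Y\ge F_0$.

\section{Concluding remarks}

We have shown that the Gallavotti-Cohen relation is not a general property of the force on an obstacle in a Navier-Stokes flow. In the closed vessel it fails at every Reynolds number, for every averaging time $\tau\ge1$, and in the long-time limit. In the periodic tunnel it holds because momentum is conserved.

This answers the question raised at the end of ref.~\cite{Cil} about extreme negative forces. In the vessel, an extrapolation based on eq.~\ref{FR} with slope $\sigma\tau>0$ underestimates their probability by a factor of at least $\exp[\tau(\sigma Y-CY^{p/2})]$. A valid substitute is eq.~\ref{mirror}. It bounds the negative tail from both sides, given the positive tail and the single number $m$.

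There is no conflict with the measurements of ref.~\cite{Cil}. They test the symmetry near $Y=0$, whereas Theorem 1 concerns large forces, and we have not compared its threshold with the experimental range. Our flows are also stirred by body forces rather than by disks. They start from rest, with a transient of at most $M\tau$, and are not taken exactly stationary.

Three questions remain open here. In the vessel we have neither proved nor used the existence of the Sinai function. The true growth exponent of the rates is only located between $1$ and $p$. Finally, for a solid no-slip plate the proof needs the wall noise of eq.~\ref{W}, however weak. Removing it by this method would require control of the viscous layers at the ends of the vortex.

\end{document}
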